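\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title[Sharp conditions for WKB asymptotics]
{Sharp conditions for WKB asymptotics \\ of Stark operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how slowly a perturbation of the one-dimensional Stark
operator may decay, and how rough it may be, if the generalized
eigenfunctions are to have WKB asymptotics at almost every energy.
Christ and Kiselev obtained such asymptotics under an $L^p$ hypothesis
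with $p<2$. We replace it by an Orlicz condition with Young function
$\mu^2\log(e+1/\mu)$, and show that this is the weakest possible
rearrangement invariant size condition. Necessary and sufficient
conditions on a monotone majorant and on a modulus of continuity follow.
For example, the majorant $x^{-1/4}(\log x)^{-\beta}$ guarantees the
asymptotics exactly when $\beta>1$, and so does the modulus
$\epsilon^{1/2}|\log\epsilon|^{-\beta}$. For $\beta=1$ they can fail at
every energy, although the absolutely continuous spectrum survives.
The main tool is a sharp maximal inequality for the nonlinear Fourier
transform.
\end{abstract}

\maketitle

\section{Introduction}

We study the Stark operator
\begin{equation}\label{stark}
H_q=-\frac{d^2}{dx^2}-x+q(x)
\end{equation}
with a real, locally integrable perturbation $q$, through the equation
\begin{equation}\label{eq}
-u''-xu+q(x)u=Eu .
\end{equation}
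For $q=0$ the solutions are Airy functions. For bounded $q$, the WKB
method predicts a solution such that, as $x\to+\infty$,
\begin{equation}\label{wkb0}
u(x,E)=x^{-1/4}\exp\Big(i\Big[\tfrac23x^{3/2}+Ex^{1/2}
-\int_1^x\frac{q(y)}{2\sqrt y}\,dy\Big]\Big)(1+o(1)).
\end{equation}
We ask how much smoothness or decay of $q$ is needed for this prediction
to be correct at almost every energy.

The question has mostly been studied for its spectral consequences.
Kiselev \cite{Kis} proved that the absolutely continuous spectrum is
stable if $q$ has a H\"older continuous derivative, or if
$q=O(x^{-1/3-\epsilon})$. Christ and Kiselev \cite{CK} obtained WKB
asymptotics for a.e.~$E$, and hence stability, for $q\in C^{1/2+\epsilon}$
and for $q(x^2)\in L^p$, $p<2$. They also constructed a potential in
$C^{1/2}$, of size $O(x^{-1/4})$, with purely singular spectrum.
Killip \cite{Kil} extended stability of the absolutely continuous spectrum
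to the endpoint $q(x^2)\in L^2$, and Perelman \cite{Pe} gave a stability
criterion adapted to rough perturbations; see \cite{FL} for later work on
periodic ones. Killip's theorem does not describe individual solutions.

For individual solutions the endpoint is a problem about the Dirac system
\begin{equation}\label{dirac}
y'=F(t,E)y,\qquad
F(t,E)=\begin{pmatrix}0&\overline{f(t)}e^{-iEt}\\
f(t)e^{iEt}&0\end{pmatrix},\qquad t\ge0,
\end{equation}
whose limiting transfer matrix is the nonlinear Fourier transform of $f$
\cite{TT}. The limit exists for a.e.~$E$ if $f\in L^p$, $p<2$, by the
methods of \cite{CK1,CK2}. It also exists under conditions coming from the
theory of general orthogonal series, such as the Menshov--Rademacher
condition $\int|f|^2\log^2(2+t)\,dt<\infty$; see Denisov and Mohamed
\cite{DM}, and \cite{De2,BN} for the discrete case. On the other hand,
Muscalu, Tao and Thiele \cite{MTT} showed that the multilinear estimates
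used for $p<2$ fail at $p=2$, and Denisov \cite{De1,De2} has recently found
$f\in L^2$ for which the limit exists nowhere. To our knowledge the
threshold between these results has not been located, either for
\eqref{dirac} or for \eqref{eq}. We locate it here.

By a modulus of continuity we mean a continuous, concave, nondecreasing
function $\omega$ on $[0,\infty)$ that vanishes only at $0$. Let
$C^\omega$ be the set of bounded real $q$ with
$|q(x)-q(y)|\le\omega(|x-y|)$ for all $x,y$.

\begin{theorem}\label{smooth}
The following are equivalent for a modulus of continuity $\omega$.

{\rm(i)} For each $q\in C^\omega$, equation \eqref{eq} has a solution of
the form \eqref{wkb0} for a.e.~$E$.

{\rm(ii)} $\displaystyle\int_0^1\frac{\omega(\epsilon)^2}{\epsilon^2}
\log\frac1\epsilon\,d\epsilon<\infty$.
\end{theorem}

\begin{theorem}\label{decay}
The following are equivalent for a positive nonincreasing function $w$ on
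$[1,\infty)$.

{\rm(i)} For each $q$ with $|q|\le w$ on $[1,\infty)$, equation \eqref{eq}
has a solution of the form \eqref{wkb0} for a.e.~$E$.

{\rm(ii)} $\displaystyle\int_1^\infty\frac{w(x)^2}{\sqrt x}\,\log x\,dx
<\infty$.
\end{theorem}

\begin{remark}
If $\omega(\epsilon)\asymp\epsilon^{1/2}|\log\epsilon|^{-\beta}$ near $0$,
or $w(x)\asymp x^{-1/4}(\log x)^{-\beta}$ near infinity, then (ii) says
that $\beta>1$. No value of $\beta$ is covered by \cite{CK}. A condition of
Menshov--Rademacher type would require $\beta>3/2$.
\end{remark}

Sufficiency in both theorems comes from our main result. Put
\[
\Phi(\mu)=\mu^2\log(e+1/\mu),\qquad \Phi(0)=0 .
\]
This function is increasing, and $\Phi(A\mu)\le A^2\Phi(\mu)$ for
$A\ge1$. In statements about the spectrum we assume, as in \cite{CK}, that
$q(x)-x\to+\infty$ as $x\to-\infty$.

\begin{theorem}\label{main}
Let $q=q_1+q_2$ on $[1,\infty)$, where $q_1,q_2$ are real, $q_1$ is locally
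integrable, $q_2$ is locally absolutely continuous, and
$|q_2(x)|\le\zeta x$ for some $\zeta<1$ and all large $x$. Set
\begin{equation}\label{mu}
\mu_n=\int_n^{n+1}\big(|q_1(s^2)|+s^{-1}|q_2'(s^2)|\big)\,ds,\qquad n\ge1.
\end{equation}

{\rm(a)} If $\sum_n\Phi(\mu_n)<\infty$, then for a.e.~$E$ equation
\eqref{eq} has a solution $u_+$ such that
\begin{equation}\label{wkb}
u_+=k^{-1/2}e^{i\phi}(1+o(1)),\qquad
u_+'=ik^{1/2}e^{i\phi}(1+o(1))
\end{equation}
as $x\to+\infty$. Here, for large $x$,
\[
k(x,E)=\sqrt{x-q_2(x)+E},\qquad
\partial_x\phi(x,E)=k(x,E)-\frac{q_1(x)}{2k(x,E)},
\]
with any real constant of integration. In particular, for a.e.~$E$ all
solutions satisfy $u=O(x^{-1/4})$ and $u'=O(x^{1/4})$.

{\rm(b)} If only $\sum_n\mu_n^2<\infty$, then $\R$ is still an essential
support of the absolutely continuous part of the spectral measure of $H_q$.
\end{theorem}

\begin{remarks}
1. The main theorem of \cite{CK} (Theorem 1.3 there) assumes that the two
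terms of the integrand in \eqref{mu} lie in $L^1+L^p$ with $p<2$. Then
$(\mu_n)\in\ell^p$, so that theorem is contained in (a).

2. Considering separately the cases $\mu_n\ge1/n$ and $\mu_n<1/n$, we find
\begin{equation}\label{weight}
\Phi(\mu_n)\le(\mu_n^2+n^{-2})\log(e+n).
\end{equation}
So (a) applies whenever $\sum\mu_n^2\log n<\infty$.

3. Part (b) contains Killip's theorem, which is the case $q_2=0$,
$q_1(x^2)\in L^2$. It shows that the logarithm can be dropped from
conditions (ii) above if one asks only for absolutely continuous spectrum.
For rough potentials it may overlap with \cite{Pe}. Our principal new
results are part (a) and its converse, which follows.
\end{remarks}

\begin{theorem}\label{counter}
Let $v$ be positive and nonincreasing on $[1,\infty)$, with
$\int_1^\infty v(s)^2\log s\,ds=\infty$. There is a real
$q\in C^\infty(\R)$, vanishing for $x\le1$, such that $q(x^2)\in L^2$,
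\begin{equation}\label{envelope}
|q(x)|+x^{-1/2}|q'(x)|\le v(\sqrt x)\qquad(x\ge1),
\end{equation}
and \eqref{eq} has no solution of the form \eqref{wkb0} for any $E\in\R$.
\end{theorem}

In particular the main theorem of \cite{CK} is false for $p=2$. More
generally, let $(\nu_n)$ be any nonincreasing sequence with
$\sum\Phi(\nu_n)=\infty$. By \eqref{weight} we may take $v=\nu_n$ on
$[n,n+1)$, and we obtain a potential with $q_2=0$ and $\mu_n\le\nu_n$ for
which \eqref{wkb} fails at every energy. Thus no rearrangement invariant
size condition on $(\mu_n)$ can improve on Theorem~\ref{main}(a).

We prove Theorem~\ref{main} by reducing \eqref{eq} to \eqref{dirac}. For
$J=[s,t]$, let $T_J(E)$ be the transfer matrix of \eqref{dirac} from $s$ to
$t$, and write $T_t=T_{[0,t]}$. Matrix norms are operator norms.

\begin{theorem}\label{maximal}
Let $f$ be locally integrable on $[0,\infty)$, and put
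$m_n=\int_n^{n+1}|f|$. For every interval $K\subset\R$ of length one,
\begin{equation}\label{max}
\int_K\min\Big\{1,\ \sup_{t\ge0}\|T_t(E)-I\|^2\Big\}\,dE
\le C\sum_{n\ge0}\Phi(m_n),
\end{equation}
where $C$ is an absolute constant. If the right side is finite, then
$\lim_{t\to\infty}T_t(E)$ exists for a.e.~$E\in\R$.
\end{theorem}

The examples in Theorem~\ref{counter} exploit the divergence of a phase. We
do not decide whether the bound $u=O(x^{-1/4})$ holds for a.e.~$E$ under
the hypothesis of Theorem~\ref{main}(b). That question is tied to the weak
form of the nonlinear Carleson conjecture, for which see \cite{De2,Po}.

The proof of Theorem~\ref{maximal} uses no multilinear expansion. We bisect
the half-line repeatedly in a way adapted to $f$, as Christ and Kiselev do
in \cite{CK1}. We then compare $T_J$ with its linearization by a sewing
argument of the kind familiar from rough paths \cite{Ly}; such arguments
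were applied to the nonlinear Fourier transform for $p<2$ in \cite{OSTTW}.
The linear term is controlled by the Carleson--Hunt theorem. The remainder
is quadratic, and its total over all generations is controlled by a
nonlinear Plancherel inequality. This is why only one logarithm is lost.
The mechanism of the counterexample, a phase which accumulates
logarithmically as a frequency sweeps towards the energy, is that of
\cite{MTT} and \cite{De1,De2}. We give a version which fits under any
admissible majorant.

\section{Almost everywhere convergence for Dirac systems}\label{sdirac}

Write $\|f\|_*=(\sum m_n^2)^{1/2}$ and $d\Pi=dE/(\pi(1+E^2))$. We recall
that if $H\ge0$ is continuous in $\Im E\le0$ and harmonic in $\Im E<0$,
then
\begin{equation}\label{poisson}
\int_\R H\,d\Pi\le H(-i).
\end{equation}

For real $E$,
\[
T_t=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad
|a|^2-|b|^2=1,\qquad \|T_t\|=\|T_t^{-1}\|=|a|+|b|,
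\]
and every $T_J$ has the same form. With $c=e^{-iEt}b$ we have $a(0)=1$,
$c(0)=0$ and
\begin{equation}\label{krein}
a'=\bar fc,\qquad c'=-iEc+fa .
\end{equation}
These equations define $a(t,E)$ and $c(t,E)$ as entire functions of $E$.
Every solution of \eqref{krein} satisfies
\begin{equation}\label{monot}
(|a|^2-|c|^2)'=-2\Im E\,|c|^2 .
\end{equation}
Hence for $\Im E\le0$ we have $|a|\ge1$, and $r=c/a$ satisfies $|r|<1$.
Moreover
\[
r'=-iEr+f-\bar fr^2,\qquad a(t)=\exp\int_0^t\bar fr .
\]
At $E=-i$ the first equation gives
$|r(t)|\le2\int_0^te^{s-t}|f(s)|\,ds$. Thus
$|r|\le2e\sum_{j\le n}e^{j-n}m_j$ on $[n,n+1]$, and Young's inequality
yields
\begin{equation}\label{ati}
|r(t,-i)|\le C\|f\|_*,\qquad
\int_0^\infty|f(t)\,r(t,-i)|\,dt\le C\|f\|_*^2 .
\end{equation}

The first lemma is a local variant of the nonlinear Plancherel identity
(see \cite{TT}). It controls the phase of $a$ as well as its modulus.

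\begin{lemma}\label{planch}
For every compact interval $J\subset[0,\infty)$,
\[
\int_0^1\min\{1,\|T_J(E)-I\|^2\}\,dE\le C\|f\one_J\|_*^2 .
\]
\end{lemma}

\begin{proof}
We may replace $f$ by $f\one_J$. Then $T_J=T_t$, where $t$ is the right
endpoint of $J$. The function $H=\Re(1-1/a(t,\cdot))$ is nonnegative in
$\Im E\le0$. Since $|1-e^{-z}|\le|z|$ for $\Re z\ge0$, \eqref{ati} gives
$H(-i)\le C\|f\|_*^2$. For real $E$,
\[
2H=|1-1/a|^2+1-|a|^{-2}=|1-1/a|^2+|b/a|^2 .
\]
If $|1-1/a|>1/2$, then $8H>1$. Otherwise $|a|\le2$, and
\[
\|T_J-I\|^2\le(|a-1|+|b|)^2\le4\big(|1-1/a|+|b/a|\big)^2\le16H .
\]
So the integrand is at most $16H$, and \eqref{poisson} applies.
\end{proof}

For a compact interval $J$ put
\[
X_J=T_J-I,\qquad L_J=\int_JF\,dt,\qquad
L_J^*=\sup_{J'\subset J}\|L_{J'}\|,
\]
the supremum being taken over all subintervals.

\begin{lemma}\label{carl}
We have $\int_0^1L_J^*(E)^2\,dE\le C\|f\one_J\|_*^2$.
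\end{lemma}

\begin{proof}
We use the Carleson--Hunt theorem \cite{Ca,Hu}:
\[
\Big\|\sup_N\Big|\sum_{0\le n<N}c_ne^{inE}\Big|\Big\|_{L^2(0,2\pi)}
\le C\|(c_n)\|_{\ell^2}.
\]
Again replace $f$ by $f\one_J$. Then
$L_J^*\le2\sup_t|\int_0^tf(s)e^{iEs}ds|$. Replacing $t$ by its integer part
$N$ changes this integral by at most $m_N\le\|f\|_*$. Next,
\[
\int_0^Nf(s)e^{iEs}ds=\sum_{j\ge0}\frac{(iE)^j}{j!}
\sum_{0\le n<N}c_{n,j}e^{inE},\qquad
c_{n,j}=\int_n^{n+1}f(s)(s-n)^jds .
\]
Since $|c_{n,j}|\le m_n$, we can apply the Carleson--Hunt theorem for each
$j$ and sum.
\end{proof}

A \emph{binary tree} on $[0,N]$ is a family $\D=\bigcup_{l\ge0}\D_l$ of
nondegenerate closed intervals, where $\D_0=\{[0,N]\}$ and $\D_{l+1}$ is
obtained by cutting each $J\in\D_l$ into a left child $J_-$ and a right
child $J_+$. The next lemma concerns one fixed energy.

\begin{lemma}\label{sew}
Let $\D$ be a binary tree on $[0,N]$ with
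$\max_{J\in\D_l}\int_J|f|\to0$ as $l\to\infty$. If
\[
S=\sum_{J\in\D}\big(\|X_J\|^2+(L_J^*)^2\big)\le\frac19,
\]
then $\|T_t-I\|\le\frac32S^{1/2}$ for all $t\in[0,N]$.
\end{lemma}

\begin{proof}
Let $Z_J=X_J-L_J$. From $T_J=T_{J_+}T_{J_-}$ and $L_J=L_{J_+}+L_{J_-}$ we
get
\begin{equation}\label{split}
Z_J=Z_{J_-}+Z_{J_+}+X_{J_+}X_{J_-}.
\end{equation}
When $\int_J|f|\le1$, the Dyson series gives $\|Z_J\|\le(\int_J|f|)^2$.
Hence $\sum_{J\in\D_l}\|Z_J\|\to0$ as $l\to\infty$, and iteration of
\eqref{split} gives
\[
\|Z_J\|\le\frac12\sum_{J'\in\D,\ J'\subsetneq J}\|X_{J'}\|^2
\qquad(J\in\D).
\]
So if $J_1,\dots,J_n\in\D$ have disjoint interiors, then
\begin{equation}\label{zsum}
\sum_j\|Z_{J_j}\|\le S/2 .
\end{equation}

Suppose that $t>0$ is the left endpoint of some $J\in\D$. Among $J$ and its
ancestors, let $J_1',\dots,J_n'$ be those that are right children, in order
of increasing generation. Let $J_j$ be the left sibling of $J_j'$. Then
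$J_j=[t_{j-1},t_j]$ with $0=t_0<\dots<t_n=t$, and $[t_j,t]\subset J_j'$.
We have $T_{t_j}-T_{t_{j-1}}=X_{J_j}T_{t_{j-1}}$, and therefore
\[
T_t-I=\sum_jZ_{J_j}T_{t_{j-1}}+\sum_jL_{J_j}T_{t_{j-1}} .
\]
In the last sum substitute $T_{t_{j-1}}=I+\sum_{i<j}X_{J_i}T_{t_{i-1}}$ and
change the order of summation. This gives
\begin{equation}\label{abel}
T_t-I=L_{[0,t]}+\sum_j\big(Z_{J_j}+L_{[t_j,t]}X_{J_j}\big)T_{t_{j-1}} .
\end{equation}
The intervals $J_j'$ are distinct, as are the $J_j$. Hence
\[
\sum_j\|L_{[t_j,t]}X_{J_j}\|
\le\frac12\sum_j\big((L^*_{J_j'})^2+\|X_{J_j}\|^2\big)\le S/2 .
\]
Let $A=\max_{0\le s\le N}\|T_s\|$, which is finite. By \eqref{zsum} and
\eqref{abel},
\begin{equation}\label{boot}
\|T_t-I\|\le S^{1/2}+SA .
\end{equation}

An arbitrary $t\in[0,N]$ lies in an interval of $\D_l$ with left endpoint
$s_l$, and $T_{[s_l,t]}\to I$ as $l\to\infty$. So \eqref{boot} holds for all
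$t$. It follows that $A\le4/3+A/9$, that is, $A\le3/2$. Since
$S^{1/2}\le1/3$, the lemma follows from \eqref{boot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximal}]
Multiplying $f$ by $e^{iE_0t}$, we reduce to $K=[0,1]$. By monotone
convergence we may assume that $f$ is supported in $[0,N]$, with $N$ an
integer. We may also assume that $0<M\le1$, where $M=\sum m_n^2$, since
\eqref{max} is otherwise trivial.

Let $\nu$ be the measure with density $m_n|f|$ on $[n,n+1)$. It has no
atoms, and its total mass is $M$. Form a binary tree $\D$ on $[0,N]$ by
cutting each interval into two parts of equal $\nu$-measure. For
$J\in\D_l$ let $m_{n,J}=\int_{J\cap[n,n+1]}|f|$. Then
\[
\sum_nm_nm_{n,J}=\nu(J)=2^{-l}M .
\]
Only finitely many $m_n$ are nonzero, so $\max_{J\in\D_l}\int_J|f|\to0$.
For $m_n>0$ we have $m_{n,J}\le\min\{m_n,2^{-l}M/m_n\}$ and
$\sum_{J\in\D_l}m_{n,J}=m_n$. Consequently
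\begin{align*}
\sum_{J\in\D}\|f\one_J\|_*^2
&\le\sum_n\sum_{l\ge0}\min\{m_n^2,2^{-l}M\}\\
&\le\sum_{m_n>0}m_n^2\Big(3+\log_2\frac M{m_n^2}\Big)
\le C\sum_n\Phi(m_n).
\end{align*}
By Lemmas \ref{planch} and \ref{carl}, the function
\[
\tilde S(E)=\sum_{J\in\D}\big(\min\{1,\|X_J(E)\|^2\}+L_J^*(E)^2\big)
\]
satisfies $\int_0^1\tilde S\,dE\le C\sum\Phi(m_n)$. Wherever
$\tilde S\le1/9$, it equals the sum $S$ of Lemma~\ref{sew}. Hence the
integrand in \eqref{max} is at most $9\tilde S(E)$ for every $E$. This
proves \eqref{max}.

Now let $\sum\Phi(m_n)<\infty$, and apply \eqref{max} to
$f\one_{[N,\infty)}$. The functions
$\epsilon_N(E)=\sup_{t\ge N}\|T_{[N,t]}(E)-I\|$ tend to $0$ in measure on
$K$, and hence a.e.\ along a subsequence. At an energy where this
subsequence tends to $0$, the bound
\[
\|T_t-T_N\|\le\epsilon_N\|T_N\|\qquad(t\ge N)
\]
shows first that $T_t$ is bounded, and then that it satisfies the Cauchy
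criterion.
\end{proof}

Without the logarithm we still have bounds on average. The next lemma is
needed only for Theorem~\ref{main}(b). It combines the entropy bound of
Deift and Killip \cite{DK} with an estimate of the kind used by Last and
Simon \cite{LS}.

\begin{lemma}\label{average}
Let $\|f\|_*<\infty$ and $0\le\rho\in L^1(0,\infty)$. Then for a.e.~$E$,
\[
\int_0^\infty\|T_t(E)\|^2\rho(t)\,dt<\infty,\qquad
\liminf_{N\to\infty}\frac1N\int_0^N\|T_t(E)\|^2dt<\infty .
\]
\end{lemma}

\begin{proof}
Setting $f$ equal to zero on a bounded interval affects neither conclusion.
By \eqref{ati} we may therefore assume that $|r(t,-i)|\le1/2$ and
$\log|a(t,-i)|\le1$ for all $t$. Then \eqref{poisson} gives
$\int\log|a(N,E)|\,d\Pi\le1$ for all $N$.

Fix $t\le N$. The solution of \eqref{krein} with data $(1,\xi)$ at time $t$
has first component $\alpha+\beta\xi$ at time $N$, where $\alpha$ and
$\beta$ are entire in $E$. For real $E$ we have $|\alpha|^2-|\beta|^2=1$.
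For $\Im E\le0$, \eqref{monot} shows that $\alpha+\beta\xi\ne0$ whenever
$|\xi|<1$, so $\alpha\neq0$ and $|\beta|\le|\alpha|$. Thus
$\sigma=r(t)\beta/\alpha$ satisfies $|\sigma|<1$ in $\Im E\le0$, and
$|\sigma(-i)|\le1/2$. Since $a(N)=a(t)\alpha(1+\sigma)$, for real $E$ we
have
\[
\Big|\frac{a(t)}{a(N)}\Big|^2=\frac{1-|\beta/\alpha|^2}{|1+\sigma|^2}
\le\frac{1-|\sigma|^2}{|1+\sigma|^2}=\Re\frac{1-\sigma}{1+\sigma}.
\]
By \eqref{poisson}, $\int|a(t)/a(N)|^2d\Pi\le3$. Jensen's inequality now
gives, for any probability measure $\lambda$ on $[0,N]$,
\[
\int_\R\log\Big(\int|a(t,E)|^2d\lambda(t)\Big)\,d\Pi(E)\le2+\log3 .
\]
The outer integrand is nonnegative, and $\|T_t\|\le2|a(t)|$. Take for
$\lambda$ the normalized restriction to $[0,N]$ of $\rho\,dt$, or of $dt$,
and apply Fatou's lemma as $N\to\infty$.
\end{proof}

\section{Main Theorem}\label{smain}

Call a system $y'=A(t)y$ on a half-line \emph{convergent} if a fundamental
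matrix has an invertible limit at $+\infty$. The transfer matrix of such a
system over $[s,t]$ tends to $I$ as $s,t\to\infty$. We need two standard
facts; the substitution in the second is that of Harris and Lutz \cite{HL}.

\begin{lemma}\label{stable}
Convergence of $y'=Ay$ is equivalent to that of $y'=(A+R)y$ in each of the
following cases:

{\rm(i)} $R\in L^1$;

{\rm(ii)} $A$ and $R$ are bounded, and $R=B'$, where $B\in L^1$ and
$B(t)\to0$.
\end{lemma}

\begin{proof}
(i) Let $Y$ be a fundamental matrix for $A$ with an invertible limit. The
substitution $y=Yz$ turns the second system into $z'=Y^{-1}RYz$, which has
an integrable coefficient and so is convergent. The converse is symmetric.

(ii) For large $t$, the substitution $y=(I+B)z$ turns the second system
into
\[
z'=(I+B)^{-1}\big(A+(A+R)B\big)z=\big(A+O(\|B\|)\big)z .
\]
Now apply (i).
\end{proof}

Let $q_1,q_2$ be as in Theorem~\ref{main}. For the moment we assume about
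$(\mu_n)$ only that
\begin{equation}\label{weakhyp}
\sum_n\mu_n/n<\infty,
\end{equation}
which holds if $(\mu_n)\in\ell^2$. Put $p(x)=x-q_2(x)$, and fix $x_0\ge1$
with $(1-\zeta)x\le p(x)\le2x$ for $x\ge x_0$. Let
\[
G(x)=\frac{1+|q_2'(x)|}x+\frac{|q_1(x)|}{\sqrt x},\qquad
g(x,E)=\frac{p'(x)}{4k(x,E)^2}+\frac{iq_1(x)}{2k(x,E)} .
\]
The substitution $x=s^2$ and \eqref{weakhyp} give
\begin{equation}\label{G}
\int_{n^2}^{(n+1)^2}G\,dx\le2\mu_n+\frac2n,\qquad
\int_1^\infty x^{-1/2}G\,dx<\infty .
\end{equation}

Let $t=t(x)$ be any nonnegative primitive of $p^{-1/2}$ on $[x_0,\infty)$.
Define $f$ and $\rho$ by
\begin{equation}\label{fdef}
f(t)\,dt=g(x,0)e^{2i\phi(x,0)}\,dx,\qquad \rho(t)\,dt=x^{-1/2}G(x)\,dx,
\end{equation}
and extend both by zero to $0\le t<t(x_0)$. Neither function depends on
$E$, and $\rho\in L^1$.

Fix $E\in\R$ and work on a half-line $x\ge x_1\ge x_0$ on which
$p+E\ge p/2$. Constants may depend on $E$ from now on. To a solution $u$ of
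\eqref{eq} we associate $y=(y_1,y_2)$ by
\begin{equation}\label{ydef}
u=k^{-1/2}(y_1e^{i\phi}+y_2e^{-i\phi}),\qquad
u'=ik^{1/2}(y_1e^{i\phi}-y_2e^{-i\phi}).
\end{equation}
Thus $y_1e^{i\phi}=v_+$ and $y_2e^{-i\phi}=v_-$, where
$v_\pm=\frac12(k^{1/2}u\mp ik^{-1/2}u')$. Using $u''=(q_1-k^2)u$ and
$k'/(2k)=p'/(4k^2)$, we compute
\[
v_+'=i\phi'v_++\bar gv_-,\qquad v_-'=-i\phi'v_-+gv_+ .
\]
So \eqref{eq} is equivalent to
\begin{equation}\label{ysys}
y_1'=\bar ge^{-2i\phi}y_2,\qquad y_2'=ge^{2i\phi}y_1 .
\end{equation}

\begin{proposition}\label{reduce}
Assume \eqref{weakhyp}, let $f$ be given by \eqref{fdef}, and let $E\in\R$.
After $y_2$ is multiplied by a suitable unimodular constant, and $t$ is
taken as the variable, \eqref{ysys} becomes
\begin{equation}\label{reduced}
\frac{dy}{dt}=\big(F(t,E)+R(t,E)\big)y,\qquad \|R(t,E)\|\le C(E)\rho(t).
\end{equation}
Equation \eqref{eq} has a solution satisfying \eqref{wkb} if and only if
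\eqref{dirac} is convergent at this energy.
\end{proposition}

\begin{proof}
We have $|g(x,0)|\le CG(x)$ and $|g(x,E)-g(x,0)|\le CG(x)/x$. The function
$\theta(x)=2\phi(x,E)-2\phi(x,0)-Et(x)$ satisfies
\begin{align*}
\theta'&=\Big(2\sqrt{p+E}-2\sqrt p-\frac E{\sqrt p}\Big)
-q_1\Big(\frac1{\sqrt{p+E}}-\frac1{\sqrt p}\Big)\\
&=O(x^{-3/2}+G/x).
\end{align*}
By \eqref{G}, $\theta$ has a limit $\theta_\infty$, and
$\theta(x)-\theta_\infty=O(x^{-1/2})$. Therefore
\[
g(x,E)e^{2i\phi(x,E)}
=e^{i\theta_\infty}g(x,0)e^{2i\phi(x,0)}e^{iEt(x)}+O(x^{-1/2}G(x)).
\]
Multiplying $y_2$ by $e^{-i\theta_\infty}$ gives \eqref{reduced}.

By \eqref{ydef}, the relations \eqref{wkb} say that $y\to(1,0)$. If
$(y_1,y_2)$ solves \eqref{ysys}, then so does $(\bar y_2,\bar y_1)$. Hence a
solution tending to $(1,0)$ exists exactly when \eqref{ysys} is convergent.
By Lemma~\ref{stable}(i), this is equivalent to convergence of
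\eqref{dirac}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(a)}]
The derivative of $s\mapsto t(s^2)$ is $2s/\sqrt{p(s^2)}$, which is bounded
above and below by positive constants. So each interval $[j,j+1]$ meets a
bounded number of the intervals $[t(n^2),t((n+1)^2)]$, and conversely. By
\eqref{G} and \eqref{fdef}, $m_j=\int_j^{j+1}|f|$ is at most a constant
times the sum of $\mu_n+1/n$ over the corresponding $n$. Since $\Phi$ is
increasing and doubling,
\begin{equation}\label{transfer}
\sum_j\Phi(m_j)\le C\sum_n\big(\Phi(\mu_n)+\Phi(1/n)\big)<\infty .
\end{equation}
By Theorem~\ref{maximal}, $T_t(E)$ has a limit for a.e.~$E$, and the limit
has determinant one. Proposition~\ref{reduce} now provides $u_+$. The
bounds on all solutions follow because $u_+$ and $\bar u_+$ are linearly
independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(b)}]
A nontrivial real solution $u$ is subordinate at $+\infty$ if
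$\int_0^Xu^2/\int_0^X\tilde u^2\to0$ as $X\to\infty$ for every real
solution $\tilde u$ independent of $u$. We use Gilbert's theorem \cite{Gi}:
if both endpoints are in the limit point case, then the energies at which
at least one endpoint has no subordinate solution form an essential support
of the absolutely continuous part of the spectral measure. The endpoint
$-\infty$ is limit point by our standing assumption.

The argument for \eqref{transfer}, with $\mu^2$ in place of $\Phi(\mu)$,
shows that $\|f\|_*<\infty$. Fix $E$ at which both conclusions of
Lemma~\ref{average} hold, with $\rho$ as in \eqref{fdef}. As in
\cite{KLS}, substitute $y=T_tz$ in \eqref{reduced}. This gives
$z'=T_t^{-1}RT_tz$, a system with an integrable coefficient. So for every
nontrivial solution, $|z|$ is bounded above and below, and
\begin{equation}\label{twoside}
C^{-1}\|T_t\|^{-1}\le|y|\le C\|T_t\| .
\end{equation}

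Let $u$ be real and nontrivial. Then $y_2=\bar y_1$ in \eqref{ydef}, and
$u=2k^{-1/2}\Re(y_1e^{i\phi})$. Let $\xi$ be a primitive of $k$, and cut
$[x_1,\infty)$ into consecutive intervals $J$ on each of which $\xi$
increases by $\pi$. The lengths of these intervals tend to zero and
$\mu_n\to0$, so $\int_JG\to0$ by \eqref{G}. Each of $|k'/k|$, $|y_1'/y_1|$
and $|\phi'-k|$ is $O(G)$. Hence $k$ and $y_1e^{i(\phi-\xi)}$ are constant,
up to a factor $1+o(1)$, on the union of two adjacent intervals. Integrating
in the variable $\xi$, we find
\[
\int_Ju^2\,dx=(2+o(1))\int_J|y_1|^2k^{-1}dx,
\]
and these integrals over adjacent intervals are comparable. Since
$k^{-1}dx=(1+o(1))\,dt$, it follows that for large $X$
\[
\int_{x_1}^Xu^2\,dx\asymp\int_{t_1}^{N}|y|^2dt,\qquad
t_1=t(x_1),\quad N=t(X).
\]
Put $A(N)=\int_{t_1}^N\|T_t\|^2dt$. By \eqref{twoside} and the
Cauchy--Schwarz inequality,
\[
\frac{(N-t_1)^2}{CA(N)}\le\int_{x_1}^Xu^2\,dx\le CA(N),
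\]
with $C$ depending on $u$. By Lemma~\ref{average}, $A(N)=O(N)$ along a
sequence $N\to\infty$. Along this sequence, $\int_{x_1}^Xu^2\asymp N$ for
every nontrivial real solution. So $+\infty$ is limit point, and no
solution is subordinate there. This holds for a.e.~$E$.
\end{proof}

\section{Bounded potentials}\label{sbdd}

Here we prove that (ii) implies (i) in Theorems \ref{smooth} and
\ref{decay}. Note first that if $q_1$ and $q_2$ are bounded, then
\[
\partial_x\phi=\sqrt x+\frac{E-q(x)}{2\sqrt x}+O(x^{-3/2}),\qquad
k^{-1/2}=x^{-1/4}(1+o(1)).
\]
So, up to a constant factor, the first relation in \eqref{wkb} is the same
as \eqref{wkb0}.

In Theorem~\ref{decay} take $q_1=q$ and $q_2=0$. Then $\mu_n\le w(n^2)$.
Condition (ii) says that $\int_1^\infty w(s^2)^2\log s\,ds<\infty$, so by
monotonicity $\sum\mu_n^2\log n<\infty$. By \eqref{weight},
Theorem~\ref{main}(a) applies.

For Theorem~\ref{smooth} we follow \cite[Section 4]{CK} in averaging $q$
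over the local wavelength. For $x\ge1$ let $x^*=x+x^{-1/2}$ and
\[
q_2(x)=x^{1/2}\int_x^{x^*}q(y)\,dy,\qquad q_1=q-q_2 .
\]
Both functions are bounded, and $|q_1(x)|\le\omega(x^{-1/2})$. Also
\[
q_2'(x)=x^{1/2}\big(q(x^*)-q(x)\big)+\frac{q_2(x)-q(x^*)}{2x},
\]
so $|q_2'(x)|\le2x^{1/2}\omega(x^{-1/2})$. Hence $\mu_n\le3\omega(1/n)$.
Condition (ii) says that $\int_1^\infty\omega(1/s)^2\log s\,ds<\infty$, and
we conclude as before.

If the logarithm is omitted from (ii), the same bounds give
$(\mu_n)\in\ell^2$ in both cases, and Theorem~\ref{main}(b) applies.

\section{A Counterexample}\label{scounter}

Let $v$ be as in Theorem~\ref{counter}. We first construct a divergent
Dirac system, and then realize it by a Stark operator.

By monotonicity, $\sum n2^nv(2^n)^2=\infty$. Put
\[
\delta_n=\min\{1,n2^nv(2^n)^2\},\qquad n\ge1 .
\]
The series $\sum\delta_n$ diverges, and it still diverges if we discard the
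terms with $\delta_n<n^{-2}$. From the remaining indices we can therefore
choose finite sets $N_1,N_2,\dots$, each lying to the right of the previous
one, such that
\[
\min N_j\ge j^3,\qquad 8j\le\sum_{n\in N_j}\delta_n\le8j+1 .
\]
From now on $n$ ranges over $\bigcup_jN_j$. Then $n^{-2}\le\delta_n\le1$
and $\sum\delta_n/n<\infty$.

For $n\in N_j$, lay intervals $K_n=[E_n,E_n+\delta_n/4]$ end to end,
starting from $-j$. They cover $[-j,j]$. So $|E_n|\le2n$, and every real
number belongs to infinitely many $K_n$.

Fix $\chi\in C_0^\infty((1,2))$ with $0\le\chi\le1$ and $\chi=1$ on
$[5/4,7/4]$. Define
\[
\kappa_n=2^{-n}\delta_n,\qquad w_n=(\kappa_n/n)^{1/2},\qquad
\psi_n(t)=-E_nt-\tfrac12\kappa_n\big(t-\tfrac32\,2^n\big)^2,
\]
and
\begin{equation}\label{hdef}
h(t)=\sum_nw_n\,\chi(2^{-n}t)\,e^{i\psi_n(t)} .
\end{equation}
We have $w_n\le\min\{v(2^n),2^{-n/2}\}$ and
\begin{equation}\label{hblock}
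|h|\le w_n,\qquad |h'|\le Cnw_n\qquad\text{on }[2^n,2^{n+1}],
\end{equation}
with an absolute constant $C$. In particular
\begin{equation}\label{hsize}
|h(t)|+|h'(t)|\le Ct^{-1/3},\qquad
\int|h|^2dt\le\sum_n\delta_n/n<\infty .
\end{equation}

\begin{proposition}\label{diverge}
The system \eqref{dirac} with $f=h$ is not convergent for any $E\in\R$.
\end{proposition}

\begin{proof}
Fix $E$, and let $n$ be large with $E\in K_n$. Put $\Psi(t)=\psi_n(t)+Et$.
Then
\[
\Psi'(t)=\kappa_n(\tau-t),\qquad
\tau=\tfrac32\,2^n+\frac{E-E_n}{\kappa_n}
\in\big[\tfrac32\,2^n,\tfrac74\,2^n\big].
\]
Consider
\[
J_n=\big[\tau-2^{n-2},\ \tau-\kappa_n^{-1/2}\big].
\]
This is a nondegenerate interval for large $n$, since
$\kappa_n^{-1/2}\le n2^{n/2}$. On $J_n$ we have
$h(t)e^{iEt}=w_ne^{i\Psi(t)}$. Let
\[
\beta=\frac{w_ne^{i\Psi}}{i\Psi'},\qquad
B=\begin{pmatrix}0&\bar\beta\\ \beta&0\end{pmatrix},\qquad s=\tau-t .
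\]
Recalling that $w_n^2=\kappa_n/n$ and $s\ge\kappa_n^{-1/2}$, we find on
$J_n$
\begin{gather*}
\|B\|=\frac{w_n}{\kappa_ns}\le n^{-1/2},\qquad
FB=\frac1{ns}\diag(-i,i),\\
\|F-B'\|=\frac{w_n}{\kappa_ns^2},\qquad
\|BFB\|=\frac1n\,\frac{w_n}{\kappa_ns^2}.
\end{gather*}
The substitution $y=(I+B)z$ transforms \eqref{dirac} into
\[
z'=(FB+R)z,\qquad R=(I+B)^{-1}(F-B'-BFB),
\]
and
\[
\int_{J_n}\|R\|\,dt
\le C\int_{\kappa_n^{-1/2}}^\infty\frac{w_n}{\kappa_ns^2}\,ds=Cn^{-1/2}.
\]
The coefficient $FB$ is diagonal and generates a unitary evolution. By
Gronwall's inequality,
\[
T_{J_n}=\diag(e^{-i\vartheta_n},e^{i\vartheta_n})+O(n^{-1/2}),
\]
where
\[
\vartheta_n=\int_{J_n}\frac{dt}{ns}
=\frac1n\log\big(2^{n/2-2}\delta_n^{1/2}\big).
\]
Since $n^{-2}\le\delta_n\le1$, we have $\vartheta_n\to\frac12\log2$ as
$n\to\infty$ through the indices with $E\in K_n$. So $T_{J_n}$ does not tend
to $I$, although the intervals $J_n$ move off to infinity.
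\end{proof}

Since $|h(t)|\le v(t/2)$ for $t\ge2$, this already shows that the
convergence criterion in Theorem~\ref{maximal} is sharp, in the same sense
as Theorem~\ref{main}(a).

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $t=2\sqrt x$, so that $t^3/6=\frac43x^{3/2}$, and define
\begin{equation}\label{qdef}
q(x)=Q(t)=4\Im\big(h(t)e^{-it^3/6}\big)\qquad(x\ge1),
\end{equation}
with $q=0$ for $x\le1$. Then $q$ is smooth, and $q(x^2)\in L^2$ by
\eqref{hsize}. On the block $2^n\le t\le2^{n+1}$, \eqref{hblock} gives
\[
|q|+x^{-1/2}|q'|\le12|h|+4x^{-1}|h'|\le C_0w_n\le C_0v(\sqrt x),
\]
with an absolute constant $C_0$; off these blocks $q$ vanishes. Starting the
construction from $v/C_0$ instead of $v$, we obtain \eqref{envelope}.

We apply Section~\ref{smain} with $q_1=q$, $q_2=0$ and $t=2\sqrt x$.
Condition \eqref{weakhyp} holds because $q(x^2)\in L^2$. One integration by
parts shows that
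\begin{equation}\label{parts}
\int_t^\infty A(s)e^{i(\alpha s^3+\lambda s)}ds=O(t^{-4/3})
\end{equation}
whenever $\alpha\ne0$ and $\lambda$ are real and $|A|+|A'|=O(s^{-1/3})$. In
particular $\int_t^\infty Q=O(t^{-4/3})$. In the variable $t$, the
derivative of $2\phi(x,0)$ is $t^2/2-Q$. So we may choose the constant of
integration to make $2\phi(x,0)=t^3/6+\int_t^\infty Q$. Then \eqref{fdef}
and \eqref{qdef} give
\begin{align*}
f(t)&=\Big(\frac1{2t}+\frac i2Q(t)\Big)e^{it^3/6}\big(1+O(t^{-4/3})\big)\\
&=h(t)+\Big(\frac{e^{it^3/6}}{2t}-\overline{h(t)}e^{it^3/3}\Big)
+O(t^{-4/3}).
\end{align*}
The last term is integrable. By \eqref{parts}, for each $E$ the product of
the middle term with $e^{iEt}$ has a primitive of size $O(t^{-4/3})$. So
both terms can be removed by Lemma~\ref{stable}. By Propositions
\ref{diverge} and \ref{reduce}, there is no $E$ for which \eqref{eq} has a
solution satisfying both relations in \eqref{wkb}.

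It remains to check that \eqref{wkb0}, which involves only $u$, would imply
both relations. By the first paragraph of Section~\ref{sbdd}, a constant
multiple of a solution of the form \eqref{wkb0} satisfies
\[
y_1+y_2e^{-2i\phi}\to1
\]
in the notation \eqref{ydef}. Here $\phi'\sim\sqrt x$ and $g=O(x^{-1/2})$.
So for each large $x$ there is $x'=x+O(x^{-1/2})$ with
$\phi(x')=\phi(x)+\pi/2$, and \eqref{ysys} gives $y(x')=y(x)+o(|y(x)|)$.
Evaluating the last display at $x'$, we get
\[
y_1(x)-y_2(x)e^{-2i\phi(x)}=1+o(1)+o(|y(x)|).
\]
The two displays together give $y=(1,0)+o(1)+o(|y|)$. Hence $y\to(1,0)$,
which is \eqref{wkb}.
\end{proof}

\begin{proof}[Completion of the proofs of Theorems \ref{smooth} and
\ref{decay}]
If (ii) fails in Theorem~\ref{decay}, apply Theorem~\ref{counter} with
$v(s)=w(s^2)$.

If (ii) fails in Theorem~\ref{smooth}, apply it with
$v(s)=\frac13\omega(1/s)$. The resulting $q$ is bounded, and we claim that
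$q\in C^\omega$. Let $J$ be an interval of length $\epsilon$. On
$J\cap\{x\ge\epsilon^{-2}\}$, \eqref{envelope} gives
$|q|\le\frac13\omega(\epsilon)$. On $J\cap\{1\le x\le\epsilon^{-2}\}$, it
gives
\[
|q'(x)|\le\frac{\omega(x^{-1/2})}{3x^{-1/2}}
\le\frac{\omega(\epsilon)}{3\epsilon},
\]
by concavity of $\omega$. Since $q=0$ for $x\le1$, the oscillation of $q$ on
$J$ is at most $\frac23\omega(\epsilon)+\frac13\omega(\epsilon)$. This
proves the claim, so (i) fails.
\end{proof}

\end{document}
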